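\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dP}{\dim_{\rm P}}

\begin{document}

\title[Lyapunov spectrum]{Packing dimension and completeness\\ of the Lyapunov spectrum for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary rational map we compute the packing dimension of the level sets of the lower and upper Lyapunov exponents over the whole spectrum, exponent zero included. The points whose upper exponent lies below the spectrum form a countable union of sets with polylogarithmic covering numbers. They are all precritical, unless two or more critical points approach one another cyclically at an exponential rate. A non-precritical point with exponent $-\infty$ exists if and only if this happens at a superexponential rate, and we construct cubic polynomials for which it does. This answers a question of Gelfert, Przytycki and Rams.
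\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a rational map of degree $D\ge2$, let $J$ be its Julia set, and let $\cC$ be the set of its critical points in $J$. We take up the study of pointwise Lyapunov exponents in \cite{GPR,GPRR}, with no further assumption on $f$. We write $\Pre=\bigcup_{n\ge0}f^{-n}(\cC)$ for the countable set of \emph{precritical} points. The \emph{exceptional set} $\Sigma$ is the largest finite forward invariant subset of $J$, possibly empty, with $f^{-1}(\Sigma)\setminus\Sigma\subset\cC$.

\subsection{Main results}

Let $\underline\chi(x)$ and $\overline\chi(x)$ be the lower and upper limits of $\frac1n\log|(f^n)'(x)|$. For $-\infty\le\alpha\le\beta$ put
\[
\cL(\alpha,\beta)=\{x\in J:\underline\chi(x)=\alpha,\ \overline\chi(x)=\beta\},\qquad \cL(\alpha)=\cL(\alpha,\alpha).
\]
Let $\alpha^-\ge0$ be the infimum of $\chi(\mu)=\int\log|f'|\,d\mu$ over the ergodic probability measures on $J$, and let $\widetilde\alpha^+$ be the supremum over the non-atomic ones. The hidden pressure and its transform are
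\[
\widetilde P(t)=\sup_{\mu\text{ non-atomic}}\big(h_\mu(f)-t\chi(\mu)\big),\qquad
\widetilde F(q)=\inf_{t\in\mathbb R}\big(\widetilde P(t)/q+t\big)\quad(q>0),
\]
and $\widetilde F(0)=\lim_{q\to0+}\widetilde F(q)$.

Gelfert, Przytycki, Rams and Rivera-Letelier \cite[Theorem 1]{GPRR}, extending \cite{GPR}, proved for $\alpha^-\le\alpha\le\beta\le\widetilde\alpha^+$ and $\alpha>0$ that
\begin{equation}\label{old}
\min\{\widetilde F(\alpha),\widetilde F(\beta)\}\le\dH\cL(\alpha,\beta)\le\max_{\alpha\le q\le\beta}\widetilde F(q).
\end{equation}
They also showed that $\dH\cL(0)\ge\widetilde F(0)$, that $\overline\chi\le\widetilde\alpha^+$ on $J\setminus\Sigma$, that $\cL(q)=\emptyset$ for $-\infty<q<\alpha^-$, and that
\begin{equation}\label{old2}
\dH\{x\in J:0<\overline\chi(x)<\alpha^-\}=0 .
\end{equation}

We show that the upper bound in \eqref{old} is exactly the packing dimension $\dP$, and we go considerably beyond \eqref{old2}. Put $\widehat F(q)=\widetilde F(q)$ for $q>0$, and $\widehat F(0)=\dP J$.

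Let $N(Y,r)$ be the least number of discs of radius $r$ that cover $Y$. We call a set \emph{thin} if it is a countable union of sets $Y$, each satisfying $N(Y,r)=O((\log\frac1r)^k)$ for some $k$. Thin sets have packing dimension zero.

For $c,c'\in\cC$ put $\kappa(c,c')=\infty$ if $f^n(c)=c'$ for some $n\ge1$, and otherwise
\[
\kappa(c,c')=\limsup_{n\to\infty}\frac1n\log\frac1{\dist(f^n(c),c')}.
\]
A cyclically ordered set of at least two points of $\cC$ is an \emph{exponential loop} if $\kappa(c,c')>0$ for each member $c$ and its successor $c'$. It is a \emph{superexponential loop} if all these numbers are infinite.

\begin{theorem}\label{main}
Let $f$ be a rational map of degree at least $2$.
\begin{enumerate}
\item[1.] For $\alpha^-\le\alpha\le\beta\le\widetilde\alpha^+$ we have
\[
\dP\cL(\alpha,\beta)=\max_{\alpha\le q\le\beta}\widehat F(q).
\]
For $-\infty\le\alpha<\alpha^-\le\beta\le\widetilde\alpha^+$, the set $\cL(\alpha,\beta)$ either is thin or has packing dimension $\max_{\alpha^-\le q\le\beta}\widehat F(q)$.
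\item[2.] The set $\{x\in J:\overline\chi(x)<\alpha^-\}$ is thin.
\item[3.] If there is no exponential loop, then $\overline\chi(x)\ge\alpha^-$ for every $x\in J\setminus\Pre$.
\item[4.] If there is no superexponential loop, then $\cL(-\infty)=\Pre$. If there is one, then $\cL(-\infty)$ contains a Cantor set. In both cases $\cL(-\infty)$ has zero logarithmic capacity.
\end{enumerate}
\end{theorem}

All members of a loop are recurrent, so part 3 applies whenever $J$ contains at most one recurrent critical point. Its conclusion can fail as soon as there are two.

\begin{theorem}\label{example}
There is a cubic polynomial with $\alpha^->0$ such that, for every $\beta\in[-\infty,\alpha^-)$, the set $\{x\in J:\overline\chi(x)=\beta\}$ contains a Cantor set.
\end{theorem}

In particular the set in \eqref{old2} need not be empty. The size of $\cL(-\infty)$, and whether this set can differ from $\Pre$, were left open in \cite[Section 1]{GPR}, \cite[Section 1.7]{GPR2} and \cite[Section 5]{P18}; the case of one critical point is treated in \cite{GPR}. Part 4 and Theorem~\ref{example} answer these questions for rational maps. The value $\widehat F(0)$ cannot be replaced by $\widetilde F(0)$: when $\alpha^-=0$ the latter is the hyperbolic dimension, which can be smaller than $\dH J$ \cite{AL}.

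We do not decide which alternative holds in the second sentence of part 1, and we claim no converse to part 3. For sharper bounds on the Hausdorff dimension of irregular level sets, which we do not pursue, see \cite{GPR2}.

Section~\ref{s:pre} collects known results and elementary estimates. In Section~\ref{s:contr} we bound the contraction that an orbit in $J$ can undergo. Section~\ref{s:tools} contains a covering estimate and a method for steering orbits onto repelling cycles. Theorem~\ref{main} is proved in Section~\ref{s:proof} and Theorem~\ref{example} in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:pre}

We scale the spherical metric to have diameter $1$. On small discs we use coordinates in which it is nearly Euclidean, and $AB$ denotes the disc $B$ dilated by the factor $A$ about its center. Koebe's theorem holds with uniform constants for univalent maps that have small image or omit a fixed cycle of period at least $3$. The letter $C$ denotes constants that may change from line to line. By a \emph{preimage} of a cycle we mean an iterated preimage of one of its points. A repelling cycle is \emph{free} if no critical orbit meets it.

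We use the following known facts.
\begin{enumerate}
\item[(K1)] The number $\alpha^-$ is the infimum of the exponents of repelling cycles. If $0<a<\alpha^-$, there is $r>0$ such that all components of $f^{-n}(B(y,r))$, $y\in J$, $n\ge1$, have diameter at most $e^{-an}$ \cite{PRS03,PRS04}.
\item[(K2)] There are $L\ge\max\{e,\sup|f'|\}$ and $\xi\in(0,1)$ such that all components of $f^{-n}(B(y,r))$, $y\in J$, $n\ge1$, $r>0$, have diameter at most $L^nr^\xi$ \cite[Lemma 3.4]{DPU}.
\item[(K3)] Let $W$ consist of $m$ points and let $r<1/2$. Any two points at distance at least $r$ from $W$ are joined by a chain of at most $C\big(\sqrt{m\log(1/r)}+\log(1/r)\big)$ discs whose doubles avoid $W$ \cite[Lemma 3.1]{P99}.
\item[(K4)] There is $z_*\in J$ whose distance to the critical values of $f^n$ is positive and decays subexponentially, and such that
\[
\limsup_{n\to\infty}\frac1n\log\sum_{w\in f^{-n}(z_*)\setminus V}|(f^n)'(w)|^{-t}\le\widetilde P(t)
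\]
for all $t\in\mathbb R$ and all neighborhoods $V$ of $\Sigma$ \cite[Sections 2 and 3]{GPRR}.
\item[(K5)] The exponents of free cycles are dense in $[\alpha^-,\widetilde\alpha^+]$. Indeed, $\widetilde P$ is a limit of normalized pressures of transitive expanding Cantor repellers of iterates of $f$ \cite[Section 5.1]{GPRR}, and only finitely many cycles meet critical orbits.
\item[(K6)] Call $y\in J$ \emph{conical} if, for some $r>0$ and infinitely many $n$, a neighborhood of $y$ is mapped univalently by $f^n$ onto $B(f^n(y),r)$. The non-conical points with $\overline\chi>0$ form a set of Hausdorff dimension zero \cite[Proposition 3]{GPR}.
\end{enumerate}

Let $p=\#\cC$. For $x\in J\setminus\Pre$ write $x_j=f^j(x)$. Let $c_j$ be a point of $\cC$ nearest to $x_j$ and $\delta_j=\dist(x_j,c_j)$, with $\delta_j=1$ if $p=0$. Put
\[
a_j=\log|(f^j)'(x)|,\quad u_j=-\log\delta_j,\quad b_j=a_j+u_j,\quad R_n=\max\{0,b_0,\dots,b_{n-1}\}.
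\]
We write $a_j(x)$, and so on, when necessary. Note that $a_n\le R_n+\log L$.

The local form of $f$ at its critical points gives $K\ge1$ such that for all $r>0$
\begin{equation}\label{step}
f(\overline B(x_j,r))\subset\overline B\big(x_{j+1},\,|f'(x_j)|\,r\,(1+r/\delta_j)^K\big).
\end{equation}
The usual distortion argument, which sums $\diam f^j(B)/\delta_j$ over $j<n$, gives $\kappa_0\in(0,1)$ with the following property:
\begin{equation}\label{dist}
\parbox{.85\textwidth}{on $B=B(x,\kappa_0e^{-R_n}/n)$ every $f^j$, $j\le n$, is univalent and multiplies distances by a factor between $e^{a_j}/2$ and $2e^{a_j}$.}
\end{equation}
Finally, if $h$ is holomorphic and $0<|h|<H$ on a Euclidean disc $B(z,r)$, then Harnack's inequality for $\log(H/|h|)$ gives
\begin{equation}\label{harnack}
r\,|h'(z)|\le2|h(z)|\log(H/|h(z)|).
\end{equation}

\begin{lemma}\label{basic}
There are constants $C_1,C_2\ge1$, depending only on $f$, with the following properties.
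\begin{enumerate}
\item[(a)] Two visits of an orbit to $\overline B(c,e^{-u})$, $c\in\cC$, are at least $u/C_1$ steps apart. Hence at most $p(1+C_1n/u)$ of the numbers $u_0,\dots,u_{n-1}$ are $\ge u$.
\item[(b)] $\max\{-a_n,u_0,\dots,u_{n-1}\}\le C_1(R_n+n)$.
\item[(c)] $R_n\ge(\alpha^--o(1))n$, uniformly in $x$.
\item[(d)] If a set $B$ meets $J$ and $\diam B\le e^{-C_2n}$, then $f^n$ is at most $D^p$-to-one on $B$ and has at most $pD^p$ critical points there.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 1]{P93}. The disc in \eqref{dist} is mapped by $f^n$ into $B(x_n,2e^{a_n-R_n}/n)$. So (K2) bounds $-a_n$, and $u_j\le R_n-a_j$ completes (b). The radius of the image is at most $2L/n$, so (K1) gives (c), which is trivial if $\alpha^-=0$.

In (d), if $f$ is not injective on $f^i(B)$, $i<n$, or has a critical point there, then $f^i(B)$ lies within $CL^ne^{-C_2n}$ of some $c\in\cC$. For large $C_2$, part (a) allows at most one such $i$ for each $c$.
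\end{proof}

The next lemma enlarges the disc in \eqref{dist} when its images are very small.

\begin{lemma}\label{enlarge}
For each $\theta\in(0,1)$ there is $M=M(\theta)\ge2$ with the following property. Suppose that $S\ge\max\{R_n,\theta n\}$, that $a_j\le(1-\theta)S$ for all $j<n$, and that $1+\log n\le t\le\theta S/(2M)$. Then
\[
f^n(\overline B(x,e^{t-S}))\subset\overline B(x_n,e^{a_n-S+Mt}).
\]
\end{lemma}

\begin{proof}
By \eqref{step}, the $j$-th image lies in $\overline B(x_j,e^{a_j-S+t_j})$, where $t_0=t$ and $t_{j+1}=t_j+K\log(1+e^{b_j-S+t_j})$. At most $k=p(1+4C_1/\theta^2)$ indices $j<n$ have $u_j\ge\theta S/4$, and for these $t_{j+1}\le(2K+1)t_j$. Put $M=(2K+1)^{k+1}$. For the other indices, as long as $t_j\le Mt$, we have $b_j-S+t_j\le-\theta S/4\le-t$, and so $t_{j+1}\le t_j+K/n$. By induction $t_j\le(2K+1)^k(t+K)\le Mt$ for all $j\le n$.
\end{proof}

\section{Contraction along orbits in the Julia set}\label{s:contr}

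Here we show that the coefficient of $n$ in the bound for $-a_n$ in Lemma~\ref{basic}(b) can be made arbitrarily small.

\begin{proposition}\label{contr}
For every $\e>0$ there is $C$ such that $-a_n\le\e n+C(R_n+1)$ for all $x\in J\setminus\Pre$ and $n\ge1$.
\end{proposition}

For maps with one singular value, Levin, Przytycki and Shen \cite[Section 2]{LPS} bound derivatives from below by cutting an orbit at its closest approaches. To compare approaches to different critical points, we use mass in place of distance.

Let $\mu$ be the measure of maximal entropy. It has no atoms, its support is $J$, and $\mu(f(A))\ge\mu(A)$ for compact $A$. For $y\in J$ and $0<m\le1$ put
\[
\rho(y,m)=\min\{r:\mu(\overline B(y,r))\ge m\},\qquad m_j=\mu(\overline B(x_j,2\delta_j)).
\]
The function $\rho$ is positive, continuous in $y$, non-decreasing in $m$, and tends to $0$ uniformly as $m\to0$. If $p>0$, then
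\begin{equation}\label{rho}
\delta_j\le\rho(x_j,m_j)\le2\delta_j,\qquad\delta_j\le\rho(c_j,m_j)\le3\delta_j .
\end{equation}
For the lower bounds, note that a closed disc of radius less than $\delta_j$ about one of $x_j,c_j$ lies in $\overline B(x_j,2\delta_j)$ and misses a neighborhood of the other. Below, the maximum of the empty set is $0$.

\begin{lemma}\label{mass}
For every $\e>0$ there are $m_*>0$ and $C$ such that, for all $x\in J\setminus\Pre$, $n\ge1$ and $m\le m_*$,
\[
a_n\ge\log\rho(x_n,m)-pD\max\{u_j:j<n,\ m_j<m\}-\e n-C.
\]
\end{lemma}

\begin{proof}
Put $\rho_*=\max_J\rho(\cdot,m_*)$. Let $\tau_n=m$ and $\tau_j=\min\{m_j,\tau_{j+1}\}$, and define
\[
e_j=\log\frac{\rho(x_{j+1},\tau_{j+1})}{|f'(x_j)|\,\rho(x_j,\tau_j)} .
\]
Then $a_n\ge\log\rho(x_n,m)-\sum_{j<n}e_j$.

If $\tau_j=\tau_{j+1}$, then $\rho(x_j,\tau_j)\le\min\{2\delta_j,\rho_*\}$. Since $f$ does not decrease mass, \eqref{step} gives $e_j\le K\log(1+\min\{2,\rho_*/\delta_j\})$.

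Otherwise $\tau_j=m_j<m$, and $\delta_j\le\rho_*$. Let $d$ be the local degree at $c_j$, and $r=\rho(c_j,\tau_{j+1})\ge\delta_j$. The set $f(\overline B(c_j,r))$ contains $x_{j+1}$, has mass at least $\tau_{j+1}$, and has diameter at most $Cr^d$. As $|f'(x_j)|\ge\delta_j^{d-1}/C$, \eqref{rho} yields
\[
e_j\le D\log\frac{\rho(c_j,\tau_{j+1})}{\rho(c_j,\tau_j)}+C .
\]
Fix $c\in\cC$. Since $\tau_j$ is non-decreasing, the sum of these logarithms over the indices with $c_j=c$ is at most $-\log\rho(c,m_i)\le u_i$, where $i$ is the first of them.

The remaining terms are all bounded, and they are at most $K\sqrt{\rho_*}$ unless $\delta_j\le\sqrt{\rho_*}$. By Lemma~\ref{basic}(a), their sum is at most $\e n+C$ if $m_*$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contr}]
If the assertion fails, Lemma~\ref{basic}(b) gives a sequence of pairs $(x,T)$ with $T\to\infty$, $R_T=o(T)$ and $a_T\le-\e T$. We pass to subsequences freely. We first arrange in addition that
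\begin{equation}\label{neg}
\limsup_{T\to\infty}\ \max_{tT\le j\le T}a_j/T<0\quad\text{for every }t\in(0,1).
\end{equation}
Let $j_k$ be the last $j\le T$ with $a_j\ge-T/k$. We may assume that $j_k/T\to s_k$ for each $k$; the $s_k$ decrease to a limit $s$. Let $k(T)\to\infty$ so slowly that $j^*=j_{k(T)}$ satisfies $j^*/T\to s$. Then $a_{j^*}=o(T)$, and Lemma~\ref{basic}(b) applied to $x_{j^*}$ shows that $s<1$. The pairs $(x_{j^*},T-j^*)$ therefore have $R_T=o(T)$ and satisfy \eqref{neg}.

For rational $t\in(0,1)$ and $c\in\cC$ we may assume that
\[
U_c(t)=\lim T^{-1}\max\{u_j:j<tT,\ c_j=c\}
\]
exists. It is at most $C_1t$. By \eqref{neg} and Lemma~\ref{mass} with $m=m_*$, the set $Q(t)=\{c:U_c(t)>0\}$ is nonempty. Let $l=l(t)$ minimize $m_j$ among the $j<tT$ with $c_j\in Q(t)$. We may assume that $c_l=c(t)$ is independent of $T$.

By \eqref{rho}, $u_l/T\to U_{c(t)}(t)>0$, and so $m_l\to0$. Every $j<l$ with $m_j<m_l$ has $c_j\notin Q(t)$, hence $u_j=o(T)$. Lemma~\ref{mass} with $m=m_l$ now gives $b_l\ge-o(T)$. Thus $b_l=o(T)$.

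Choose $t_0>\dots>t_p$ with $2C_1t_{i+1}<U_{c(t_i)}(t_i)$. Two of the points $c(t_i)$ coincide, say with $c$. In view of Lemma~\ref{basic}(b), the two corresponding times $j,l$ satisfy
\[
j<l,\qquad\liminf j/T>0,\qquad\lim u_l/T>2\lim u_j/T>0 .
\]
Apply Lemma~\ref{enlarge} to the point $x_j$, with
\[
n=l-j,\qquad S=R_T-a_j=u_j+o(T),\qquad t=S-u_j+1+\log T=o(T).
\]
By \eqref{neg} its hypotheses hold with a fixed $\theta$. As $a_l-R_T\le-u_l$, we obtain
\[
f^{l-j}(B(c,e^{-u_j}))\subset B(c,e^{-u_l+o(T)})\Subset B(c,e^{-u_j}).
\]
This contradicts $c\in J$.
\end{proof}

\section{Bound points and landing on cycles}\label{s:tools}

\subsection{Bound points}

Call $x\in J\setminus\Pre$ \emph{bound} if $\liminf(R_n-a_n)/n>0$. By Lemma~\ref{basic}(c), every non-precritical point with $\overline\chi<\alpha^-$ is bound.

A bound point has $\liminf R_n/n>0$, by Proposition~\ref{contr}. Since also $a_n\le n\log L$, there is $\theta=\theta(x)>0$ such that for all large $S$
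\begin{equation}\label{bound}
R_n\le S\quad\Longrightarrow\quad n\le S/\theta\ \text{ and }\ a_n\le(1-\theta)S .
\end{equation}
Let $n(x,S)$ be the first $n\ge0$ with $b_n\ge S$. Let $X(S,\theta)$ be the set of $x\in J\setminus\Pre$ such that $n(x,S)\le S/\theta$ and $a_j\le(1-\theta)S$ for all $j\le n(x,S)$.

\begin{proposition}\label{cover}
For each $\theta\in(0,1)$ there are $\eta\in(0,\theta/4)$ and $M'$ such that, for all large $S$, the intersection of $X(S,\theta)$ with any disc of radius $e^{-(1-2\eta)S}$ is covered by $M'$ discs of radius $e^{-(1-\eta)S}$. Consequently, the set of bound points is thin.
\end{proposition}

\begin{proof}
Put $\eta=\theta/(8M(\theta))$; constants in this proof depend on $\theta$. Let $B$ be the given disc and $B'=e^{\eta S}B$. For $y\in X(S,\theta)\cap B$ let $n=n(y,S)$ and $c=c_n(y)$. Then $u_n\ge\theta S$, and Lemma~\ref{enlarge} with $t=4\eta S$ gives
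\[
f^n(B')\subset B(c,2e^{-\theta S/2});
\]
for $n=0$ this is clear. By Lemma~\ref{basic}(a), applied to the center of $B$, only boundedly many pairs $(n,c)$ occur.

Fix such a pair, and let $h=f^n-c$ in local coordinates. We have $|h|<1$ on $B'$, and $a_n(y)\ge-CS$ by Lemma~\ref{basic}(b). Hence $\sup_{2B}|h|\ge e^{-CS}$, and by Jensen's formula $h$ has boundedly many zeros in $2B$. If $h$ had no zero in $B(y,e^{-(1-\eta)S})$, then \eqref{harnack} would give
\[
e^{-(1-\eta)S}\le Cu_ne^{-b_n}\le C(b_n+S)e^{-b_n}\le CSe^{-S},
\]
which is false for large $S$. So discs about these zeros form the required cover.

By \eqref{bound}, the bound points lie in countably many sets $Y=\bigcap_{S\ge S_0}X(S,\theta)$. For these, $N(Y,e^{-(1-\eta)S})\le M'N(Y,e^{-(1-2\eta)S})$ for large $S$. Hence $N(Y,e^{-s})$ grows at most polynomially in $s$.
\end{proof}

\subsection{Landing on cycles}

\begin{proposition}\label{land}
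For every $\e>0$ there is $C(\e)$ with the following property. Let $\Gamma$ be a free cycle with $\chi(\Gamma)<\alpha^-+\e$, and let $s\ge s_0(\e,\Gamma)$. Then every disc $B(x,e^{-s})$, $x\in J$, contains a preimage $y$ of $\Gamma$ such that
\[
|a_j(y)-\alpha^-j|\le C(\e)s+\e j\quad\text{for all }j\ge0 .
\]
\end{proposition}

When $\alpha^-=0$, the time that the disc needs to become large cannot be bounded linearly in $s$. We have to avoid the critical points during this time without postponing it forever. The following lemma makes this possible.

\begin{lemma}\label{normal}
For every $\eta>0$ there is an integer $k$ such that $f^k(\phi(\Omega))\supset J$ for every meromorphic $\phi$ on $\Omega$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\Omega=\{1/k<|z|<k\}$, and the image of the unit circle has diameter at least $\eta$.
\item[(b)] $\Omega=2\mathbb D$, and $\diam(\phi(\mathbb D)\cap J)\ge\eta$.
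\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are such maps $\phi_k$, $k\to\infty$, omitting sets $f^{-k}(z_k)$ with $z_k\in J$. These sets converge to $J$ in the Hausdorff metric. By the theorems of Montel and Hurwitz, a subsequence converges to a non-constant map that omits $J$. In case (a) the limit is defined on $\mathbb C\setminus\{0\}$, contradicting Picard's theorem. In case (b) it takes a value in $J$ on $\overline{\mathbb D}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{land}]
Suppose that $B$ is a small disc and $f^n(B)\supset J$. Consider the first image of $B$ whose diameter reaches $\min\{\diam J,1/(10L)\}$. By the maximum principle, the corresponding image of $\partial B$ has diameter bounded below in terms of $f$. Lemma~\ref{normal}(a) gives $k_0=k_0(f)$ such that
\begin{equation}\label{ann}
f^{n+k_0}(k_0B\setminus k_0^{-1}B)\supset J .
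\end{equation}
Put $\Lambda=(2k_0)^{2pD^p+2}$. Say that a small disc $B$ has \emph{type $(j,n)$} if $f^j$ is univalent on $2B$ and $f^n(\Lambda^{-1}B)\supset J$. We take $C_2$ so large that $L^Ne^{-C_2N}$ is small for all $N\ge1$.

\smallskip\noindent\emph{Claim.} There are $\sigma\in(0,1)$ and $k_1$, depending only on $f$, with the following property. If $B$ has type $(j,n)$ and radius $r$, and $\diam f^j(B)\le e^{-C_2N}$, then there is a disc $B'$ of type $(j+N,n+k_1)$ and radius $\sigma r$ with $2B'\subset B$.

\smallskip
By Lemma~\ref{basic}(d), $f^{j+N}$ is at most $D^p$-to-one on $B$ and has at most $pD^p$ critical points there. So for one of the discs $B^*=\Lambda^{-1}(2k_0)^{2i+1}B$, $0\le i\le pD^p$, the annulus $2k_0B^*\setminus(2k_0)^{-1}B^*$ contains no critical point. Let $A=k_0B^*\setminus k_0^{-1}B^*$.

A holomorphic function of bounded valence without critical points on a disc is univalent on a concentric disc of definite relative size. This follows from Hurwitz's theorem and the compactness of normalized families of bounded valence \cite[Chapter 2]{H}. Hence, for a suitable $\sigma$, the map $f^{j+N}$ is univalent on $B(z,2\sigma r)\subset B$ for all $z\in A$.

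Cover $A$ by a bounded number of discs $B(z,\sigma r/(2\Lambda))$, $z\in A$. By \eqref{ann} for $B^*$, the image of one of them under $f^{n+k_0}$ meets $J$ in a set of definite diameter. Lemma~\ref{normal}(b) proves the claim with $B'=B(z,\sigma r)$.

\smallskip
Let $\e'>0$ be small, and fix $N>k_1$ with $\log(1/\sigma)\le\e'N$. The disc $B_0=B(x,e^{-s})$ has type $(0,n_0)$ for some $n_0$. The claim produces discs $B_i$ of type $(iN,n_0+ik_1)$ and radius $\sigma^ie^{-s}$, up to the first $k$ with $\diam f^{kN}(B_k)>e^{-C_2N}$. Such a $k$ exists because $N>k_1$.

Put $n=kN$. By Koebe's theorem, $f^n(B_k)$ contains a disc centered in $J$ whose radius depends only on $N$. So there is $y\in B_k$ with $f^n(y)\in f^{-m}(\Gamma)$, where $m$ depends only on $N$.

For $iN\le j<(i+1)N\le n$, the map $f^{j+1}$ is univalent on $2B_{i+1}$, and $y\in B_{i+1}$. Koebe's theorem gives $\delta_j\ge e^{a_j}\sigma^{i+1}e^{-s}/C$ along the orbit of $y$. Thus $R_j(y)\le2s+\e'j$ for $j\le n$.

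If $\e'$ is small, Proposition~\ref{contr} with $\e/2$ now gives $|a_j(y)|\le Cs+\e j$ for $j\le n$. If $\alpha^->0$, take $\e'<\alpha^-/2$; then $n\le Cs$ by Lemma~\ref{basic}(c). In both cases the assertion holds for $j\le n$. For $j>n$ we have $a_j-a_n=(j-n)\chi(\Gamma)+O(1)$. The error depends only on $N$ and $\Gamma$, so it is at most $s$ for large $s$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

In the first two subsections $\alpha\le\beta$ and $\alpha^-\le\beta\le\widetilde\alpha^+$. We put
\[
\alpha'=\max\{\alpha,\alpha^-\},\qquad\Phi=\max_{\alpha'\le q\le\beta}\widehat F(q).
\]
Propositions~\ref{lower} and~\ref{upper} prove part 1 of Theorem~\ref{main}.

\subsection{Lower bound}

We concatenate pieces of orbits. This is done in \cite[Section 5]{GPR} for pieces lying in expanding repellers, and for $\alpha\ge\alpha^-$, $\alpha>0$, the lower bound is essentially contained there. Proposition~\ref{land} allows us to use other pieces.

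\begin{proposition}\label{lower}
If $\alpha\ge\alpha^-$, or if $\cL(\alpha,\beta)$ is not thin, then $\dP\cL(\alpha,\beta)\ge\Phi$.
\end{proposition}

\begin{proof}
We may assume that $\Phi>0$. Let $I=[\alpha,\beta]\cap\mathbb R$. Call $y\in J\setminus\Pre$ \emph{$(\e,E)$-tame} if $\dist(a_j(y),jI)\le\e j+E$ for all $j\ge1$. When $\alpha\le\alpha^-$, call $y$ \emph{good} if it is not bound. When $\alpha>\alpha^-$, call it good if it is conical. By Proposition~\ref{cover} and (K6), for $q>0$ all points of $\cL(q)$ outside a set of Hausdorff dimension zero are good.

\smallskip\noindent\emph{Step 1. Let $\Gamma$ be a free cycle with $|\chi(\Gamma)-\alpha'|<\e$. Every good $(\e,E)$-tame point $y$ is a limit of $(2\e,E+1)$-tame preimages of $\Gamma$.}

If $\alpha\le\alpha^-$, then $R_n-a_n=o(n)$ along a sequence of times $n$. By \eqref{dist}, a disc $B(y_n,e^{-s})$ with $s_0\le s=o(n)$ pulls back to a neighborhood of $y$ on which $a_1,\dots,a_n$ differ from their values at $y$ by at most $1$. Pull back the point given by Proposition~\ref{land}, and use $\alpha^-\in I$. If $\alpha>\alpha^-$, a disc of fixed radius pulls back in the same way. It contains a point of $f^{-m}(\Gamma)$ for a fixed $m$, and we pull back that point.

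\smallskip\noindent\emph{Step 2. Building blocks.}
Let $\e_k\searrow0$. By (K5), choose free cycles $\Gamma_k$ with $|\chi(\Gamma_k)-\alpha'|<\e_k$. If $\alpha'=0$, require also $C(\e_k)\chi(\Gamma_k)\le\e_k^2$. Fix $k$, write $\e=\e_k$ and $\Gamma=\Gamma_k$, and let $U$ be a small linearization disc about a point $o\in\Gamma$. An iterate of $U$ covers $J$. So intersecting $J$ or a level set with $U$ changes neither its dimensions nor whether it is thin. We claim the following.
\begin{enumerate}
\item[(i)] For arbitrarily large $s$ there is an $e^{-s}$-separated set $Z\subset U$ of at least $e^{(\Phi-\e)s}$ preimages of $\Gamma$, all $(2\e,\e^2s/\chi(\Gamma))$-tame.
\item[(ii)] There is a good point $y\in U$, $(\e,E)$-tame for some $E$, with $\overline\chi(y)>\beta-\e$, and with $\underline\chi(y)=\alpha$ if $\alpha<\alpha^-$.
\end{enumerate}

If $\alpha'=0$, then $\Phi=\dP J$ is at most the upper box dimension of $J\cap\frac12U$. We get (i) by applying Proposition~\ref{land} at the points of a maximal $3e^{-s}$-separated subset of this set. If $\alpha'>0$, take $q\in[\alpha',\beta]$ with $\widetilde F(q)=\Phi$. By \eqref{old}, for some $E$ the good $(\e,E)$-tame points of $\cL(q)\cap U$ form a set of Hausdorff dimension greater than $\Phi-\e$. Step 1 then gives (i).

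If $\alpha<\alpha^-$, the set $\cL(\alpha,\beta)\cap U$ is not thin, so it contains a good point. This gives (ii). Otherwise take a good $y\in\cL(q)\cap U$, where $q>0$, $|q-\beta|<\e$ and $\widetilde F(q)>0$. Such a $q$ exists because $q\widetilde F(q)$ is concave and non-negative on $[\alpha^-,\widetilde\alpha^+]$, with maximum $\log D$.

\smallskip\noindent\emph{Step 3. A Cantor set.}
At stage $k$ we have finitely many preimages $w$ of $\Gamma_k$. Each has a time $N_w\ge k$ such that $|a_j(w)/j-\alpha'|\le2\e_k$ for $j\ge N_w$. It also has a closed disc $\Delta_w$ about it on which $|a_j-a_j(w)|\le1$ for $j\le N_w$. We start with one point of $\Gamma_1$.

Given $w$, take $s\ge k$ very large as in (i), and the least $T\ge\e s/\chi(\Gamma)$ with $f^T(w)=o$. Let $g$ be the branch of $f^{-T}$ on $U$ with $g(o)=w$. Then $g(U)$ lies in the interior of $\Delta_w$, and $|a_j-a_j(w)|\le1$ on $g(U)$ for $j\le T$. Also $a_T(w)=\e s+O(1)$. Hence the points $w'\in g(Z)$ are $3e^{-(1+2\e)s}$-separated and satisfy
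\[
\dist(a_j(w'),jI)\le3\e j+1\qquad(j\ge N_w).
\]

For each $w'$ take in the same way a branch $g'$ of $f^{-T'}$ with $g'(o)=w'$ and $T'\ge(E+1)/\e$ very large. Put $w''=g'(y^*)$, where $y^*$ is a $(2\e,E+1)$-tame preimage of $\Gamma_{k+1}$ very close to the point $y$ of (ii). Then
\[
\dist(a_j(w''),jI)\le4\e j+2\qquad(j\ge N_w).
\]
The point $g'(y)$ has the same lower and upper exponents as $y$. So we can ensure that $a_j(w'')/j>\beta-\e$ for some $j\ge N_w$. If $\alpha<\alpha^-$, we can also ensure that $a_j(w'')/j<\max\{\alpha+\e,-1/\e\}$ for some $j\ge N_w$.

The points $w''$ form stage $k+1$. Choose $N_{w''}$ beyond the times just mentioned, and choose $\Delta_{w''}\subset\Delta_w\cap B(w',e^{-(1+2\e)s})$.

The discs shrink to a compact set $Y\subset\cL(\alpha,\beta)$; when $\alpha\ge\alpha^-$, the lower limit $\alpha$ is attained along the times $N_w$. Each $Y\cap\Delta_w$ contains $e^{(\Phi-\e_k)s}$ points that are $e^{-(1+2\e_k)s}$-separated. So every nonempty relatively open subset of $Y$ has upper box dimension at least $\Phi$. By Baire's theorem, $\dP Y\ge\Phi$.
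\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{upper}
We have $\dP\cL(\alpha,\beta)\le\Phi$.
\end{proposition}

\begin{proof}
There is nothing to prove if $\alpha'=0$, so let $\alpha'>0$. Fix $\e>0$. By compactness there is a finite set $\mathcal T\subset\mathbb R$ such that
\[
\min_{t\in\mathcal T}\big(\widetilde P(t)/q+t\big)<\Phi+\e
\]
for all $q$ in a neighborhood of $[\alpha',\beta]$. Let $\theta>0$ be small; the constants $C$ below do not depend on it. The set $\cL(\alpha,\beta)\setminus\Sigma$ is a countable union of sets $Y$, each at positive distance from $\Sigma$, on which $\alpha-\theta\le a_n/n\le\beta+\theta$ for all $n\ge n_0(Y)$.

Fix $Y$. By Lemma~\ref{basic}(c) and $a_n\le R_n+\log L$, we have $R_n\ge(\alpha'-2\theta)n$ on $Y$ for large $n$. So $n(y,S)\le2S/\alpha'\le S/\theta$ for $y\in Y$ and large $S$. If $y\in Y\setminus X(S,\theta)$, there is therefore $j\le2S/\alpha'$ with
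\[
R_j<S,\qquad a_j>(1-\theta)S .
\]
Then $S/j$ is within $C\theta$ of $[\alpha',\beta]$.

By \eqref{dist}, $f^j$ maps $B(y,\kappa_0e^{-S}/j)$ with bounded distortion over a disc of radius $e^{-2\theta S}$. Let $W$ consist of the critical values of $f^j$, of which there are at most $2Dj$, and of a fixed cycle of period at least $3$ that avoids $z_*$. For large $S$, both $z_*$ and some point of that disc are at distance at least $e^{-3\theta S}$ from $W$.

As in \cite[Section 3]{GPR}, we continue the inverse branch along the chain given by (K3), which has at most $C\sqrt\theta S$ discs. By Koebe's theorem we obtain $w\in f^{-j}(z_*)$ with
\[
\big|\log|(f^j)'(w)|-S\big|\le C\sqrt\theta S,\qquad\dist(w,y)\le e^{-(1-C\sqrt\theta)S}.
\]
In particular $w$ lies outside a fixed neighborhood of $\Sigma$. By (K4), for each $j$ and each $t\in\mathcal T$ there are at most $\exp(j\widetilde P(t)+tS+C\sqrt\theta S)$ such points $w$. If $\theta$ is small, it follows that $Y\setminus X(S,\theta)$ is covered by $e^{(\Phi+2\e)S}$ discs of radius $e^{-S}$.

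Together with Proposition~\ref{cover} this gives, for large $S$,
\[
N(Y,e^{-(1-\eta)S})\le M'N(Y,e^{-(1-2\eta)S})+e^{(\Phi+2\e)S}.
\]
Iterating $O(\log S)$ times, we see that $Y$ has upper box dimension at most $(\Phi+2\e)/(1-\theta)$. The same bound holds for $\dP\cL(\alpha,\beta)$. Let $\theta\to0$ and then $\e\to0$.
\end{proof}

\subsection{Completeness of the spectrum}

Part 2 of Theorem~\ref{main} follows from Proposition~\ref{cover}, since the points in question are precritical or bound. The next proposition gives part 3 and the first assertion of part 4.

\begin{proposition}
If $x\in J\setminus\Pre$ and $\overline\chi(x)<\alpha^-$, then there is an exponential loop. If $\overline\chi(x)=-\infty$, there is a superexponential loop.
\end{proposition}

\begin{proof}
The point $x$ is bound. Call $j$ a \emph{record} if $b_j>b_i$ for all $i<j$. There are infinitely many records. Let $j<l$ be large consecutive ones, and put
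\[
S=b_j=R_l,\qquad g=f^{l-j},\qquad\lambda=e^{a_l-a_j}.
\]
By \eqref{bound}, $l\le S/\theta$ and $a_i\le(1-\theta)S$ for $i\le l$. Hence $u_j,u_l\ge\theta S$, while $u_j\le CS$ by Lemma~\ref{basic}(b). Since $b_l>b_j$, we have
\[
\delta_l<\lambda\delta_j=e^{a_l-R_l}\le e^{-\theta S}.
\]
So Lemma~\ref{enlarge} applies to $x_j$, with $u_j$ in place of $S$ and a smaller fixed $\theta$. It gives $M$ such that, for any fixed power $A=l^k$, $k\ge2$, and all large $l$,
\begin{equation}\label{rec}
g(B(x_j,A\delta_j))\subset\overline B(x_l,A^M\lambda\delta_j).
\end{equation}

In particular
\[
\dist(f^{l-j}(c_j),c_l)\le2l^{2M}e^{a_l-R_l}.
\]
The right side is exponentially small in $l$, and superexponentially small if $\overline\chi(x)=-\infty$. So a pair $(c,c')$ which occurs infinitely often as $(c_j,c_l)$ has $\kappa(c,c')>0$, respectively $\kappa(c,c')=\infty$. (If $l-j$ stays bounded, then $c$ is mapped to $c'$.) If two different critical points occur at infinitely many records, these pairs contain the required loop.

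It remains to exclude the case that $c_j=c$ for all large records $j$. In that case $l-j\ge\theta^2l/C_1$ by Lemma~\ref{basic}(a). In a coordinate near $c$ put $h=g-\mathrm{id}$, and let $\lambda_1=\max\{1,\lambda\}$. By \eqref{rec},
\[
|h|<5A^M\lambda_1\delta_j\quad\text{on }B(x_j,A\delta_j).
\]
Since $h'(c)=-1$, one of the points $z\in\{c,x_j\}$ has $|h'(z)|\ge\lambda_1/3$. Taking $A=l^2$ shows that $|h(z)|<5l^{2M}\lambda_1\delta_j$.

Now take $A=l^{2M+1}$. If $h$ had no zero in $B(x_j,A\delta_j/2)$, then \eqref{harnack} would give $A\le Cl^{2M}\log l$, which is false. So $g$ has a fixed point $\zeta$ in that disc. By \eqref{rec} and Cauchy's estimate, $|g'(\zeta)|\le CA^M\lambda$.

Only finitely many periodic points lie outside $J$, and $\zeta\to c$. Hence $\zeta\in J$ for large $l$, and $|g'(\zeta)|\ge e^{\alpha^-(l-j)}$. Therefore
\[
a_l-a_j\ge\alpha^-(l-j)-C\log l=(\alpha^--o(1))(l-j).
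\]
Summing over consecutive records gives $\overline\chi(x)\ge\alpha^-$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that there is a superexponential loop. Let $\cC'$ be the set of its members that are not mapped onto their successor by any iterate. No point of $\cC$ is periodic, so $\cC'\ne\emptyset$. Let $c\in\cC'$, and let $c'$ be the next point of $\cC'$ along the loop. Then $\dist(f^m(c),c')$ is positive and superexponentially small along a sequence of times $m\to\infty$.

Let $f^n(w)=c$. By (K2), for these $m$ there are points $w'\ne w$ with $f^{n+m}(w')=c'$ and with $\dist(w,w')$ superexponentially small in $m$. For $i>n$ we have $|(f^i)'(w')|\le CL^{i+n}\dist(w,w')$. Thus, for any $k$, there are such $w'$ arbitrarily close to $w$ with
\[
|(f^i)'|<e^{-ki}\quad\text{near }w',\quad\text{for }n<i\le n+m .
\]
Start from a point of $\cC'$ and $n=0$. At stage $k$, replace each pair $(w,n)$ by two such pairs $(w',n+m)$, surrounded by small disjoint closed discs inside the previous one. The discs shrink to a Cantor set in $\cL(-\infty)$.

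Finally we estimate the capacity. If $y\in\cL(-\infty)\setminus\Pre$, Lemma~\ref{mass} gives $\frac1n\max_{j<n}u_j\to\infty$. Fix a large $A$. By (K2), $\cL(-\infty)$ is a countable union of sets $Y$ which lie within $e^{-An}$ of the critical points of $f^n$ for all $n\ge n_0(Y)$. By Lemma~\ref{basic}(d),
\[
N(Y,e^{-An})\le pD^p\,N(Y,e^{-2C_2n})
\]
for large $n$. If $A$ is large enough, this gives $N(Y,r)=O((\log\frac1r)^{1/2})$. So $\cL(-\infty)$ has zero Hausdorff measure for the gauge $1/\log\frac1r$, and hence zero logarithmic capacity.
\end{proof}

\section{A cubic polynomial with exponents below the spectrum}\label{s:ex}

In \cite{PR,PRS03} a negative lower exponent is produced by letting one critical orbit come very close to another critical point. To lower the upper exponent we let two critical points do this to each other in turn, while keeping $\alpha^-$ away from zero.

We use the Euclidean metric and the family
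\[
f(z)=z^3-\tfrac32(\omega_1+\omega_2)z^2+3\omega_1\omega_2z,\qquad(\omega_1,\omega_2)\in\mathbb C^2 .
\]
The critical points are $\omega_1,\omega_2$, and $0$ is fixed with multiplier $\lambda=3\omega_1\omega_2$. Put $\gamma=\gamma(f)=\log|\lambda|$. If both critical orbits are bounded, the filled Julia set is connected and has capacity $1$, so $|\omega_i|\le4$.

Call $f$ \emph{admissible} if $\omega_1\ne\omega_2$, $\gamma>0$, both critical points are eventually mapped to $0$, and neither is ever mapped to a critical point. Such a map is subhyperbolic, has $\alpha^->0$, and its filled Julia set equals $J$. An example is $\omega_2=-\omega_1$, $2\omega_1^2=\sqrt3$.

For $\vartheta,\e>0$, a \emph{$(\vartheta,\e)$-link} from $\omega_1$ to $\omega_2$ is a pair $(w,n)$ with $n>1/\e$, $0<|w-\omega_1|<\e$, $f^n(w)=\omega_2$ and
\[
\big|\log|(f^i)'(w)|-\gamma(i-\vartheta n)\big|<\e n\qquad(1\le i\le n).
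\]
Links from $\omega_2$ to $\omega_1$ are defined symmetrically. Having a link is an open condition on $f$.

\begin{lemma}\label{perturb}
Let $g$ be admissible and $0<a<\min\{\alpha^-(g),\gamma(g)/4\}$. Let $\vartheta,\e>0$ with $\vartheta\ne1/2$. Arbitrarily close to $g$ there is an admissible $f$ with $\alpha^-(f)>a$ which has a $(\vartheta,\e)$-link from $\omega_1$ to $\omega_2$.
\end{lemma}

\begin{proof}
\emph{Step 1. The perturbation.}
Choose $l$ with $g^l(\omega_1)=g^l(\omega_2)=0$. Let $\zeta\mapsto f_\zeta$, $f_0=g$, parametrize a local branch of the algebraic curve $f^l(\omega_2)=0$. The function $f_\zeta^l(\omega_1)$ is not identically zero, because affine algebraic curves are unbounded.

The following objects depend holomorphically on $\zeta$. Let $\psi$ be the entire function with $\psi(\lambda z)=f(\psi(z))$, $\psi(0)=0$ and $\psi'(0)=1$. Write
\[
f^l=\psi\circ W\ \text{ near }\omega_1,\qquad f^l=\psi(h^2)\ \text{ near }\omega_2 .
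\]
Here $W$ takes values near $0$ and has a simple critical point at $\omega_1$, and $h$ is a local coordinate vanishing at $\omega_2$.

For $\zeta=0$ the function $\psi$ takes every value in $J$, and its critical values are postcritical points of $g$. So there is $y_1\ne0$ with $\psi(y_1)=\omega_2$ and $\psi'(y_1)\ne0$.

There is also $y_2\ne0$ with $\psi(y_2)=0$ and $\psi'(y_2)\ne0$. To see this, note that $0$ is not a critical value of $g$: if $g(\omega_i)=0$, then $g^{-1}(0)=\{0,\omega_i\}$, and the other critical orbit would contain $\omega_i$. Every point has a non-critical preimage. So $0$ has a backward orbit of distinct non-critical points. One of them is not postcritical, hence equals $\psi(y)$ with $\psi'(y)\ne0$. We take $y_2=\lambda^iy$ for the appropriate $i$.

Continue $y_1,y_2$ holomorphically in $\zeta$. For large $k$ let $Y_k$ be the point near $y_1$ with $h(\psi(Y_k))=\lambda^{-k}\sqrt{y_2}$. Then $|Y_k-y_1|\asymp|\lambda|^{-k}$. By Rouch\'e's theorem the equation
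\[
W(\omega_1)=\lambda^{-m}Y_k
\]
has a solution $\zeta$ which tends to $0$ as $m,k\to\infty$. Let $f=f_\zeta$. Near $\omega_1$ we have
\[
f^{2l+m+2k}=\psi\big(\lambda^{2k}h(\psi(\lambda^mW))^2\big).
\]
This function has a zero of order exactly two at $\omega_1$, so $f$ is admissible. Below, implied constants do not depend on $m$ and $k$.

\smallskip\noindent\emph{Step 2. The link.}
If $\vartheta>1/2$, take $k=\lfloor(2\vartheta-1)m\rfloor$ and $m'=m$. If $\vartheta<1/2$, take $k=m$ and $m'=\lfloor m/(2\vartheta)\rfloor$. Let $n=l+m'$, and let $w$ near $\omega_1$ solve $W(w)=\lambda^{-m'}y_1$. Then $f^n(w)=\omega_2$, and in both cases
\[
|w-\omega_1|^2\asymp|\lambda^{-m'}y_1-\lambda^{-m}Y_k|\asymp|\lambda|^{-2\vartheta n}.
\]
Also $|(f^i)'(w)|\asymp|w-\omega_1|\,|\lambda|^i$ for $1\le i\le n$. So $(w,n)$ is a link when $m$ is large.

\smallskip\noindent\emph{Step 3. Orbits starting near a critical point.}
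To bound $\alpha^-(f)$ we split orbits into bound and free periods, in the manner of \cite{BC}. Let $z$ be a periodic point of $f$ with $|z-\omega_i|=e^{-s}$ and $s$ large. We claim that there is $n$ with
\begin{equation}\label{bp}
n\ge\min\{m,2s/\gamma\}-O(1),\qquad\log|(f^n)'(z)|\ge\gamma n/4-O(1).
\end{equation}
In the rest of this step, relations between logarithms and times hold up to $O(1)$. Write $G=\log|(f^n)'(z)|$.

If $i=2$, then $|f^l(z)|\asymp e^{-2s}$ and $|(f^l)'(z)|\asymp e^{-s}$. The orbit then stays near $0$ for $2s/\gamma$ steps. This gives $\gamma n=2s$ and $G=s$.

If $i=1$, put $v=2s-\gamma m$ and fix a large constant $V$. For $v\le V$ we have $|f^l(z)|\le Ce^{-2s}$, and the same choice of $n$ works. For $v>V$, the point $z'=f^{l+m}(z)$ satisfies
\[
|z'-\psi(Y_k)|\asymp e^{-v},\qquad\log|(f^{l+m})'(z)|=(\gamma m-v)/2 .
\]
Recall that $|\psi(Y_k)-\omega_2|\asymp e^{-\gamma k}$. There are two cases.

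If $v\le\gamma k+V$, then $|z'-\omega_2|=e^{-s'}$ with $s'\ge v$. Applying the case $i=2$ to $z'$ gives
\[
\gamma n=\gamma m+2s',\qquad G=(\gamma m-v)/2+s'\ge(\gamma m+s')/2 .
\]

If $v>\gamma k+V$, then $\log|(f^{l+2k})'(z')|=\gamma k$ and $|f^{l+2k}(z')|\asymp e^{\gamma k-v}$. After a further $v/\gamma-k$ steps near $0$ we get
\[
\gamma n=\gamma m+\gamma k+v\le\gamma m+2v,\qquad G=(\gamma m+v)/2 .
\]
In all cases \eqref{bp} holds.

\smallskip\noindent\emph{Step 4. Periodic orbits.}
Fix $a'$ with $a<a'<\min\{\alpha^-(g),\gamma(g)/4\}$. The critical points of $g$ lie outside its finite postcritical set. By (K1) and the Schwarz lemma, there are $C_0,\delta_0>0$ such that
\[
|(g^n)'(z)|>e^{a'n}/C_0\quad\text{if }z\in J(g)\text{ and }|g^n(z)-\omega_i|\le\delta_0\text{ for some }i .
\]
Fix a small $\delta<\delta_0$. There is $N$ such that $|(g^N)'|>e^{a'N}$ along every orbit piece of length $N$ in $J(g)$ that stays at distance at least $\delta$ from the critical points. Otherwise empirical measures would accumulate on an invariant measure with exponent at most $a'$.

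As $f\to g$, limits of points of $J(f)$ have bounded $g$-orbits, so they lie in $J(g)$. Hence for $f$ close to $g$ the second estimate persists, and so does the first for $n<N$. Consider an orbit piece in $J(f)$, of any length $n\ge0$, which ends at its first entry into the $\delta$-neighborhood of the critical points. Cutting it into blocks of length $N$ and a final shorter block, we see that its derivative is at least $e^{a'n}/C_0$.

A periodic orbit of $f$ that avoids this neighborhood has exponent at least $a'$. Any other one splits into pieces as in \eqref{bp}, each followed by a piece of the kind just considered. If $\delta$ is small and $m$ is large, the pieces in \eqref{bp} are so long that the surplus $(\gamma/4-a')n$ absorbs all the constants. So all repelling cycles have exponent at least $a'$, and $\alpha^-(f)\ge a'>a$ by (K1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
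Choose $a>0$ so that the set $\mathcal A$ of admissible maps with $\min\{\alpha^-,\gamma/4\}>a$ is nonempty. Repelling cycles persist under perturbation. So by (K1), every map in the compact set $\overline{\mathcal A}$ has $\alpha^-\ge a$, and also $\gamma\ge4a$.

By Lemma~\ref{perturb}, its symmetric version and Baire's theorem, a generic $f\in\overline{\mathcal A}$ has $(\vartheta,\e)$-links in both directions for all positive rational $\vartheta\ne1/2$ and $\e$. For a generic $f$ both critical points are also limits of preimages of $0$, so they lie in $J$. Fix such an $f$.

Let $-\infty\le\beta<\alpha^-$. As $\alpha^-\le\gamma$, there are positive rationals $\vartheta_k\ne1/2$ with $\beta_k=\gamma(1-\vartheta_k)\to\beta$. Choose $\e_k\to0$ with $0<\e_k<\gamma\vartheta_k$.

Start with $z_0=\omega_1$ and $N_0=0$. Suppose that $f^{N_k}(z_k)$ is a critical point and $(f^{N_k})'(z_k)\ne0$. Take a $(\vartheta_k,\e)$-link $(w,n)$ from this critical point to the other, with $\e$ very small. Let $z_{k+1}\ne z_k$ be the point near $z_k$ with $f^{N_k}(z_{k+1})=w$, and put $N_{k+1}=N_k+n$. On a small disc about $z_{k+1}$ we have
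\[
\big|\log|(f^i)'|-\gamma(i-\vartheta_kN_{k+1})\big|<\e_kN_{k+1}\qquad(N_k<i\le N_{k+1}).
\]
Hence $\frac1i\log|(f^i)'|$ is less than $\beta_k+\e_k$ for all these $i$, and it exceeds $\beta_k-\e_k$ for $i=N_{k+1}$.

The point $z_{k+1}$ lies in $J$ and can be taken arbitrarily close to $z_k$. Making two different choices at each step, and taking nested disjoint closed discs about them, we obtain a Cantor set in $J$ on which $\overline\chi=\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. Avila and M. Lyubich, \emph{Lebesgue measure of Feigenbaum Julia sets}, Ann. of Math. 195 (2022), 1--88.

\bibitem{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. 122 (1985), 1--25.

\bibitem{DPU} M. Denker, F. Przytycki and M. Urba\'nski, \emph{On the transfer operator for rational functions on the Riemann sphere}, Ergodic Theory Dynam. Systems 16 (1996), 255--266.

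\bibitem{GPR} K. Gelfert, F. Przytycki and M. Rams, \emph{On the Lyapunov spectrum for rational maps}, Math. Ann. 348 (2010), 965--1004.

\bibitem{GPR2} K. Gelfert, F. Przytycki and M. Rams, \emph{Lyapunov spectrum for multimodal maps}, Ergodic Theory Dynam. Systems 36 (2016), 1441--1493.

\bibitem{GPRR} K. Gelfert, F. Przytycki, M. Rams and J. Rivera-Letelier, \emph{Lyapunov spectrum for exceptional rational maps}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 631--656.

\bibitem{H} W. K. Hayman, \emph{Multivalent functions}, 2nd ed., Cambridge University Press, 1994.

\bibitem{LPS} G. Levin, F. Przytycki and W. Shen, \emph{The Lyapunov exponent of holomorphic maps}, Invent. Math. 205 (2016), 363--382.

\bibitem{P93} F. Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. 119 (1993), 309--317.

\bibitem{P99} F. Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. 351 (1999), 2081--2099.

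\bibitem{P18} F. Przytycki, \emph{Thermodynamic formalism methods in one-dimensional real and complex dynamics}, Proceedings of the ICM 2018; arXiv:1806.06186.

\bibitem{PRS03} F. Przytycki, J. Rivera-Letelier and S. Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. 151 (2003), 29--63.

\bibitem{PRS04} F. Przytycki, J. Rivera-Letelier and S. Smirnov, \emph{Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems 24 (2004), 891--914.

\bibitem{PR} F. Przytycki and S. Rohde, \emph{Rigidity of holomorphic Collet--Eckmann repellers}, Ark. Mat. 37 (1999), 357--371.

\end{thebibliography}

\end{document}
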